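\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\bt{{\mathbf t}}
\def\bT{{\mathbf T}}
\def\one{{\mathbf 1}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\fN{{\mathfrak N}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}

\begin{document}

\title{The exact error exponent of the expected Euler characteristic approximation for Gaussian vector fields}
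\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_1,\ldots,X_p)$ be a centered, smooth, nondegenerate Gaussian vector field whose components have arbitrary variances and are indexed by rectangles or closed manifolds. Let $A_u$ be the product of their excursion sets above $u$. It is proved that $\E|\chi(A_u)-\one_{\{A_u\ne\emptyset\}}|=\exp\{-(I_*+o(1))u^2\}$, where $I_*$ is given by explicit finite-dimensional variational problems. This bounds the error of the expected Euler characteristic approximation to the joint excursion probability, and under a checkable condition it is the exact exponent of that error. For the bivariate fields of Cheng and Xiao (2024), the unspecified exponent becomes explicit and their boundary hypothesis is replaced by a necessary and sufficient one. For real-valued fields, the exponent of Taylor, Takemura and Adler (2005) is shown to be exact. Examples show that the approximation can fail for two components, and that it can be wrong by a constant factor for three.
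\end{abstract}

\noindent{\small{\bf Keywords}: Gaussian vector fields, excursion probability, Euler characteristic, critical variance, large deviations, super-exponentially small.}

\noindent{\small{\bf Mathematics Subject Classification}: 60G15, 60G60, 60G70, 60F10.}

\section{Introduction}

For a smooth Gaussian field with unit variance, the expected Euler characteristic (EEC) of the excursion set approximates the tail of the supremum with an exponentially small relative error. Taylor, Takemura and Adler \cite{TTA} proved that the error is at most $\exp\{-(1+\sigma_c^{-2}+o(1))u^2/2\}$, where $\sigma_c^2$ is their critical variance; see also \cite{AT}. For finite Karhunen--Lo\`eve expansions, $\sigma_c^2$ corresponds to the critical radius of the tube method \cite{TK02}, and the approximation may break down when that radius vanishes \cite{TK03}. Exact error rates have been obtained in special cases, such as certain stationary processes on an interval \cite{Pit,ABW} and, for the related ``direct method'', isotropic fields on convex sets \cite{AW}. For nonconstant variance, Cheng \cite{Cheng} proved super-exponential accuracy with an unspecified exponent. Kuriki, Takemura and Taylor \cite{KTT} found an explicit exponent for finite expansions and conjectured that it remains valid for infinite ones.

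For vector fields, logarithmic asymptotics of joint excursion probabilities go back to \cite{PS,DKMR}, and nonsmooth bivariate fields were treated in \cite{ZX}. The work closest to this one is that of Cheng and Xiao \cite{CX}. They considered two unit-variance fields $X,Y$ on rectangles $T,S$, with maximal cross-correlation $R$. Under smoothness, nondegeneracy and a boundary hypothesis $({\bf H}3)$ on the cross-correlation, they proved that for some $\alpha>0$,
\begin{equation}\label{eq:CX}
\P\Big\{\sup_T X\ge u,\ \sup_S Y\ge u\Big\}=\E\{\chi(A_u)\}+o\Big(\exp\Big\{-\frac{u^2}{1+R}-\alpha u^2\Big\}\Big).
\end{equation}
This leaves open how large $\alpha$ can be, whether $({\bf H}3)$ is needed, and what happens with more components or unequal thresholds.

This paper addresses these three questions. For any number of components, any variances, and with no boundary hypothesis, Theorem \ref{thm:main} gives the exact exponent of the mean absolute difference between $\chi(A_u)$ and the indicator of the excursion event. Theorem \ref{thm:signed} shows that the error of the EEC approximation itself has the same exponent for all processes on intervals, for all real-valued fields with unit variance, and under a general condition $({\bf C})$. Theorem \ref{thm:criterion} gives the necessary and sufficient form of $({\bf H}3)$. The signed error does not have this exponent for every field: Section \ref{sec:three} gives an example in which errors of opposite signs cancel.

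The idea of attributing the error to critical points that are not global maxima comes from \cite{TTA}. Large deviations and reproducing kernel Hilbert spaces were used to study the topology of high excursion sets in \cite{AMS,AS}. Here the two ideas are combined, and no factorial moments of critical points are needed.

The paper is organized as follows. Section \ref{sec:notation} contains the notations and assumptions, and Section \ref{sec:main} the main results. Section \ref{sec:plan} outlines the proofs. The ingredients are developed in Sections \ref{sec:stab}--\ref{sec:lower} and assembled in Section \ref{sec:proofs}. Three examples are worked out in Section \ref{sec:examples}.

\section{Notations and assumptions}\label{sec:notation}

Let $p\ge1$. Each parameter set $T_i$, $1\le i\le p$, is either a compact rectangle in $\R^{N_i}$ or a compact smooth $N_i$-dimensional manifold without boundary, with $N_i\ge1$. Write $\bt=(t_1,\ldots,t_p)\in\bT=\prod_iT_i$. Let $X=(X_1,\ldots,X_p)$ be a centered Gaussian field, with $X_i$ indexed by $T_i$, and put
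\[
A_u=\prod_{i=1}^p\{t\in T_i:X_i(t)\ge u\},\qquad P(u)=\P\{A_u\neq\emptyset\},\qquad D(u)=\E\{\chi(A_u)\}-P(u).
\]
Thus $P(u)=\P\{\sup X_i\ge u\text{ for all }i\}$. Thresholds $b_iu$ with $b_i>0$ are covered by replacing $X_i$ with $X_i/b_i$. The $2$-jet of a function at a point consists of its value, its gradient and the upper triangle of its Hessian. On a manifold, derivatives are read in a chart. We assume the following.
\begin{itemize}
\item[({\bf H}1)] Almost surely, $X$ belongs to the Banach space $\cC=\prod_iC^2(T_i)$.
\item[({\bf H}2)] For all $\bt\in\bT$, $i$ and $t'\in T_i\setminus\{t_i\}$, the $2$-jets of $X_j$ at $t_j$, $1\le j\le p$, together with the $2$-jet of $X_i$ at $t'$, form a nondegenerate Gaussian vector.
\end{itemize}
For $p=2$, $({\bf H}2)$ is the nondegeneracy condition of \cite{CX}, and $({\bf H}1)$ is their smoothness condition without the H\"older requirement.

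Let $T$ be one of the parameter sets. A \emph{face} $K$ of a rectangle is obtained by freezing some coordinates at endpoints and letting the others, indexed by $\sigma(K)$, range over open intervals. Its normal cone $\fN_K$ consists of the vectors $v$ with $v_\ell=0$ for $\ell\in\sigma(K)$, $v_\ell\ge0$ at right endpoints and $v_\ell\le0$ at left endpoints. A manifold has a single face, with $\fN_K=\{0\}$. Write $\fN(t)=\fN_K$ for $t\in K$, and note that $\fN_K\subset\fN(t)$ for $t\in\bar K$.

A point $t$ is an (extended) \emph{outward critical point} of $f\in C^2(T)$ if $\nabla f(t)\in\fN(t)$. Every maximizer is such a point. At an outward critical point, define the index set and the \emph{reduced Hessian}
\[
\cI=\cI(f,t)=\{\ell:\partial_\ell f(t)=0\},\qquad \nabla^2_{\cI}f(t)=(\partial_\ell\partial_mf(t))_{\ell,m\in\cI}.
\]
An empty matrix counts as negative definite. Put $A(f)=\{t\in T:f(t)\ge1\}$.

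\begin{definition}
The function $f$ is \emph{stable} if every outward critical point $t$ with $f(t)=1$ satisfies $A(f)=\{t\}$ and $\nabla^2_\cI f(t)\prec0$. If such a point violates this requirement, $f$ is \emph{unstable at $t$}.
\end{definition}

The condition on the reduced Hessian is the strong second-order condition of nonlinear programming \cite{Rob}. For $f=(f_1,\ldots,f_p)\in\cC$ put $A(f)=\prod_iA(f_i)$, so that $A_u=A(X/u)$. Let
\[
\cE=\{f\in\cC:A(f)\ne\emptyset\},\qquad \cS=\{f\in\cC:\text{every }f_i\text{ is stable}\}.
\]
By Lemma \ref{lem:top} below, $\chi(A(f))$ is well defined for $f\in\cS$. Call $f\in\cE$ \emph{good} if $f\in\cS$ and $\chi(A(f))=1$, and \emph{bad} otherwise. The set of bad functions is denoted by $\cB$.

Let $H\subset\cC$ be the Cameron--Martin space of $X$. The \emph{energy} is $I(h)=\frac12\|h\|^2$ for $h\in H$, and $I=\infty$ off $H$. The functions $k_{j,t}=\E\{X_j(t)X\}$ satisfy $\langle k_{j,t},h\rangle=h_j(t)$. If $V$ is a nondegenerate vector of values and derivatives of $X$ with covariance $\Gamma$, then the element of $H$ of least energy on which these quantities equal $v$ is $\E\{X|V=v\}$. Its energy is $\frac12v^T\Gamma^{-1}v$. In particular, the jets listed in $({\bf H}2)$ can be prescribed arbitrarily in $H$.

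For $\bt\in\bT$, let $h^\bt$ be the element of least energy with $h_j(t_j)\ge1$ for all $j$. Let $\Sigma(\bt)$ be the covariance matrix of $(X_j(t_j))_j$, and let $\la(\bt)=\Sigma(\bt)^{-1}(1,\ldots,1)^T$. If all $\la_j(\bt)\ge0$, then
\begin{equation}\label{eq:ht}
h^\bt=\sum_j\la_j(\bt)k_{j,t_j},\qquad h^\bt_j(t_j)=1\ \text{ for all }j.
\end{equation}
Put
\[
I_0=\min_{\cE}I=\min_\bt I(h^\bt),\qquad \cM=\{\bt:I(h^\bt)=I_0\}.
\]
The minimizers of $I$ on $\cE$ are the $h^\bt$ with $\bt\in\cM$; we call them \emph{dominating functions}. By the large deviation principle recalled in Section \ref{sec:plan}, $P(u)=\exp\{-(I_0+o(1))u^2\}$.

\section{Main results}\label{sec:main}

Let $\Gamma_i(\bt,t')$ be the covariance matrix of $\big(X_i(t_i),\nabla X_i(t_i),X_i(t'),(X_j(t_j))_{j\ne i}\big)$. Define
\begin{equation}\label{eq:Iw}
\begin{split}
I_w&=\min_i\ \inf_{\bt\in\bT,\ t'\in T_i\setminus\{t_i\}}\ \min\Big\{\tfrac12v^T\Gamma_i(\bt,t')^{-1}v:\ v\in\{1\}\times\fN(t_i)\times[1,\infty)^p\Big\},\\
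I_\chi&=\inf\big\{I(h^\bt):\ h^\bt\in\cS,\ \chi(A(h^\bt))\ne1\big\},\qquad\qquad I_*=\min\{I_w,I_\chi\},
\end{split}
\end{equation}
with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:main}
Under $({\bf H}1)$ and $({\bf H}2)$,
\begin{equation}\label{eq:main}
\lim_{u\to\infty}u^{-2}\log\E\big|\chi(A_u)-\one_{\{A_u\ne\emptyset\}}\big|=-I_*.
\end{equation}
Consequently $|D(u)|\le\exp\{-(I_*+o(1))u^2\}$. Moreover $I_*=\min_\cB I$, so that $I_*>I_0$ if and only if every dominating function is good. If $\la(\bt)$ has nonnegative entries for every $\bt$, then $I_*=I_w$.
\end{theorem}

The next result removes the absolute value. For an index $i$, a face $K$ of $T_i$, and $\bt$ with $t_i\in\bar K$, consider the closed convex set
\[
\Delta(i,K,\bt)=\{h\in H:\ h_i(t_i)=1,\ \nabla h_i(t_i)\in\fN_K,\ h_j(t_j)\ge1\text{ for }j\ne i\}.
\]
Let $\cR$ be the family of the least-energy elements of these sets. Each of them is obtained from a finite-dimensional quadratic program.
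\begin{itemize}
\item[({\bf C})] No bad function of energy $I_*$ belongs to $\cR$.
\end{itemize}

\begin{theorem}\label{thm:signed}
Assume $({\bf H}1)$ and $({\bf H}2)$. If all $T_i$ are intervals, or if $({\bf C})$ holds, then $D(u)>0$ for large $u$ and
\begin{equation}\label{eq:signed}
\lim_{u\to\infty}u^{-2}\log D(u)=-I_*.
\end{equation}
For components of unit variance, $({\bf C})$ holds when $p=1$. It also holds when, the marginal laws being fixed, the cross-covariances and their derivatives of order at most two in each variable are small enough.
\end{theorem}

When all components are active in the dominating functions, validity depends only on the following condition.
\begin{itemize}
\item[$({\bf H}3^*)$] For every $\bt\in\cM$ and every $i$, $\nabla^2_\cI h^\bt_i(t_i)\prec0$.
\end{itemize}

\begin{theorem}\label{thm:criterion}
Assume $({\bf H}1)$ and $({\bf H}2)$, and suppose that $\la(\bt)$ has positive entries for every $\bt\in\cM$. The following are equivalent:
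\begin{enumerate}
\item[\rm(i)] $({\bf H}3^*)$ holds;
\item[\rm(ii)] $I_*>I_0$;
\item[\rm(iii)] for all closed faces $F_i$ of $T_i$ of positive dimension (including $T_i$ itself), the EEC approximation for the restriction of $X$ to $\prod_iF_i$ has error $o(e^{-(I_0+\alpha)u^2})$ for some $\alpha>0$.
\end{enumerate}
The inequality in $({\bf H}3^*)$ is automatic unless at least two coordinates of $t_i$ with index in $\cI$ are endpoints. In particular it always holds on intervals and manifolds. If all $N_i\le2$ and $({\bf H}3^*)$ fails, then $D(u)=\exp\{-(I_0+o(1))u^2\}$.
\end{theorem}

We now specialize to the setting of \eqref{eq:CX}.

\begin{corollary}\label{cor:biv}
Let $(X,Y)$ be a unit-variance field on rectangles $T,S\subset\R^N$ satisfying $({\bf H}1)$ and $({\bf H}2)$. Put $r(t,s)=\E\{X(t)Y(s)\}$, $R=\max r$ and $\alpha_*=I_w-1/(1+R)$. Then \eqref{eq:CX} holds for every $\alpha<\alpha_*$. The value $\alpha_*$ is optimal for the mean absolute error, and it is optimal in \eqref{eq:CX} itself if $N=1$ or $({\bf C})$ holds. One has $\alpha_*>0$ if and only if, whenever $r(t,s)=R$,
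\begin{equation}\label{eq:biv}
\big(\nabla_t^2r(t,s)-\Cov(\nabla X(t))\big)_{\cI_X}\prec0
\quad\text{and}\quad
\big(\nabla_s^2r(t,s)-\Cov(\nabla Y(s))\big)_{\cI_Y}\prec0.
\end{equation}
Here the principal submatrices are indexed by $\cI_X=\{\ell:\partial r/\partial t_\ell=0\}$ and $\cI_Y=\{\ell:\partial r/\partial s_\ell=0\}$. For $N\le2$, \eqref{eq:CX} holds for some $\alpha>0$ if and only if \eqref{eq:biv} holds. For every $N$, \eqref{eq:CX} holds on all pairs of closed faces of positive dimension, with the same $R$ and some $\alpha>0$, if and only if \eqref{eq:biv} holds.
\end{corollary}

Hypothesis $({\bf H}3)$ of \cite{CX} requires $(\nabla^2_tr)_{\cI_X}\preceq0$ and $(\nabla_s^2r)_{\cI_Y}\preceq0$, which is strictly stronger than \eqref{eq:biv}. The matrices in \eqref{eq:biv} already occur in the proofs in \cite{CX}, and the real-valued analogue of \eqref{eq:biv} is the sufficient condition used in \cite{Cheng}. What is new is its necessity, together with the value of the exponent.

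\begin{corollary}\label{cor:scalar}
Let $p=1$ and assume $({\bf H}1)$ and $({\bf H}2)$. Then $I_*=I_w$. On a closed manifold,
\begin{equation}\label{eq:KTT}
2I_*=\inf_{t\ne t'}\bigg\{\frac1{\Var(X(t)|\nabla X(t))}+\frac{\big(1-\E\{X(t')|X(t)=1,\nabla X(t)=0\}\big)_+^2}{\Var(X(t')|X(t),\nabla X(t))}\bigg\}.
\end{equation}
If $X$ has unit variance, then \eqref{eq:signed} holds on rectangles and on closed manifolds. In the latter case it reads
\[
\lim_{u\to\infty}u^{-2}\log D(u)=-\frac12\Big(1+\frac1{\sigma_c^2}\Big),\qquad
\sigma_c^2=\sup_{t\ne t'}\frac{\Var(X(t')|X(t),\nabla X(t))}{(1-\E\{X(t)X(t')\})^2}.
\]
\end{corollary}

So, under $({\bf H}2)$, the inequality of \cite[Theorem 4.3]{TTA} on closed manifolds is an equality. The right side of \eqref{eq:KTT} is the quantity $b_{\rm cri}^{-2}$ of \cite{KTT}. The exponent conjectured there is thus valid for infinite expansions as an upper bound on $|D(u)|$. It is exact for the mean absolute error, and for $D(u)$ under $({\bf C})$.

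\begin{remark}
In general only the upper bound on $|D(u)|$ is true, as the example with $p=3$ in Section \ref{sec:three} shows. We do not know whether such a cancellation can occur for two unit-variance components when $({\bf C})$ fails. In particular, for $N\ge3$ we do not exclude that \eqref{eq:CX} holds on $T\times S$ while it fails on a pair of faces.
\end{remark}

\section{Plan of the proofs}\label{sec:plan}

For $f\in\cS$ put $\Theta(f)=\chi(A(f))-\one_\cE(f)$, so that $D(u)=\E\{\Theta(X/u)\}$. There are four steps.
\begin{enumerate}
\item The set $\cB$ is closed, and $\Theta$ vanishes outside it (Section \ref{sec:stab}).
\item The large deviation upper bound for a closed set survives weighting by the number of critical points, which dominates $|\chi(A_u)|$ (Section \ref{sec:upper}).
\item Every bad element of $H$ is a limit, in the norm of $H$, of functions near which $\Theta\ne0$ (Section \ref{sec:lower}).
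\item Under $({\bf C})$, a bad function of least energy degenerates in at most one direction at each maximum. Nearby excursion sets then have no loops, so that $\Theta\ge0$ (Section \ref{sec:proofs}).
\end{enumerate}

We use four known results.

\medskip\noindent{\bf Large deviations} \cite[Section 3.4]{DS}. The sets $\{I\le a\}$ are compact in $\cC$, and $\|X\|_\cC$ has all moments. For closed $F$ and open $G$ in $\cC$,
\[
\limsup_{u\to\infty}u^{-2}\log\P\{X/u\in F\}\le-\inf_FI,\qquad\liminf_{u\to\infty}u^{-2}\log\P\{X/u\in G\}\ge-\inf_GI.
\]

\noindent{\bf Bulinskaya lemmas} \cite[Lemma 1]{AW}, \cite[Section 2]{AAL}. Let $Z$ be a $C^1$ field from an open subset of $\R^d$ to $\R^{d'}$ whose one-point densities are locally uniformly bounded. Almost surely, $Z$ has no zero if $d'>d$, and no zero with $\det Z'=0$ if $d'=d$.

\medskip\noindent{\bf Weighted Kac--Rice formula} \cite[Theorem 2]{AW}. Suppose that $d'=d$, that $Z$ is jointly Gaussian with $X$, and that each $Z(x)$ is nondegenerate. For bounded continuous $\psi\ge0$ on $\cC$,
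\[
\E\big\{\psi(X)\,\#\{x:Z(x)=0\}\big\}=\int\E\big\{\psi(X)|\det Z'(x)|\,\big|\,Z(x)=0\big\}p_{Z(x)}(0)\,dx.
\]
By monotone convergence, this extends to indicators of open sets.

\medskip\noindent{\bf Morse formula} \cite[Corollary 9.3.5]{AT}. The critical points of $f\in C^2(T)$ are those of its restrictions $f_{|K}$ to faces, vertices included. Call $f$ \emph{Morse} if at each of them $\nabla^2f_{|K}$ is nonsingular and $\partial_\ell f\ne0$ for $\ell\notin\sigma(K)$. Morse functions are dense and have finitely many critical points. If $f$ is Morse and $c$ is not a critical value, then $\{f\ge c\}$ has the homotopy type of a finite complex and
\begin{equation}\label{eq:morse}
\chi\{f\ge c\}=\sum_K\ \sum_t{\rm sgn}\det\big(-\nabla^2f_{|K}(t)\big),
\end{equation}
where $t$ ranges over the outward critical points in $K$ with $f(t)>c$, and an empty determinant is $1$.

\section{Stability of excursion sets}\label{sec:stab}

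\begin{lemma}\label{lem:top}
Let $f\in C^2(T)$. The following statements hold for all $g$ sufficiently close to $f$ in $C^2(T)$.
\begin{enumerate}
\item[\rm(a)] If $f$ has no outward critical point at level $1$, then neither has $g$, and $A(g)$ is homotopy equivalent to $A(f)$.
\item[\rm(b)] If $A(f)=\{t\}$ and $\nabla^2_\cI f(t)\prec0$, then $g$ is stable and $A(g)$ is empty or contractible.
\item[\rm(c)] Suppose that $A(f)$ is finite and that at each of its points the reduced Hessian has at most one nonnegative eigenvalue. If $g$ is stable and $A(g)\ne\emptyset$, then $\chi(A(g))\ge1$.
\end{enumerate}
\end{lemma}

Taking $g$ Morse in (a) shows that the excursion set of a stable function has the homotopy type of a finite complex.

\begin{proof}
(a) On a rectangle let $V(x)=\Pi(x+\nabla f(x))-x$, where $\Pi$ is the nearest-point projection onto $T$. On a manifold let $V$ be the gradient of $f$ for some Riemannian metric. Then $V$ is Lipschitz, its forward flow preserves $T$, and $\langle\nabla f,V\rangle\ge|V|^2$. The zeros of $V$ are the outward critical points of $f$. Hence there is $\delta>0$ with $|V|\ge\delta$ on the band $\{|f-1|\le\delta\}$.

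For $g$ near $f$ we have $|g-f|<\delta$ everywhere and $\langle\nabla g,V\rangle\ge\delta^2/2$ on the band. The band contains $\{g=1\}$, while $\langle\nabla g,V\rangle\le0$ at any outward critical point of $g$. This proves the first claim.

The set $M=\{f\ge1-\delta\}$ is forward invariant and contains $A(g)$, and $M\setminus A(g)$ lies in the band. So the flow from $x\in M$ reaches $A(g)$ in a bounded time. This time is continuous in $x$, because $g$ increases strictly along the flow where $g=1$. Thus $M$ deformation retracts onto $A(g)$, and likewise onto $A(f)$.

(b) and (c). Since $A(f)$ is finite, its points are maximizers of $f$. Around each $t\in A(f)$ choose a small closed box $Q$, a neighborhood of $t$ in $T$, so that the boxes are disjoint. For $g$ near $f$ they cover $A(g)$. If $\ell\notin\cI=\cI(f,t)$, then the $\ell$th coordinate of $t$ is an endpoint and $\partial_\ell f(t)$ is nonzero with the outward sign. For $Q$ small and $g$ near $f$, $\partial_\ell g$ has this sign throughout $Q$. Let $Q'$ be the set of points of $Q$ whose coordinates outside $\cI$ agree with those of $t$. Sliding these coordinates to their endpoints increases $g$. Therefore $A(g)\cap Q$ deformation retracts onto $A(g)\cap Q'$. Moreover, every outward critical point of $g$ in $Q$ lies in $Q'$.

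In case (b), the Hessian of $g_{|Q'}$ is negative definite, so $A(g)\cap Q'$ is convex. An outward critical point $x\in Q$ of $g$ is, by concavity, the unique maximizer of $g$ on $Q'$, and hence on $Q$. Its reduced Hessian is a principal submatrix of the Hessian of $g_{|Q'}$. Thus $g$ is stable.

In case (c), there is a linear form $\pi$ on $\R^\cI$ such that $\nabla^2_\cI f(t)$ is negative definite on $\ker\pi$. Then $g$ is strictly concave on each slice $Q'\cap\{\pi=y\}$, where it has a unique maximizer $\gamma(y)$. The slices depend continuously on $y\in\pi(Q')$, so $\gamma$ is continuous. The straight-line homotopy from $x$ to $\gamma(\pi x)$ retracts $A(g)\cap Q'$ onto a homeomorphic copy of $\{y:g(\gamma(y))\ge1\}\subset\R$. Every path component of $A(g)$ is therefore contractible, and $\chi(A(g))$ is their number.
\end{proof}

The set $\cE$ is closed. Parts (a) and (b), with the multiplicativity of $\chi$, give the following.

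\begin{proposition}\label{prop:closed}
The set $\cS$ is open, and $\chi(A(f))$ is locally constant on $\cS\cap\cE$. Hence $\cB$ is closed, and $\Theta=0$ on $\cS\setminus\cB$.
\end{proposition}

\section{Estimation of the error from above}\label{sec:upper}

Call $f\in\cC$ \emph{generic} if all its components are Morse and all the critical points of all the components have distinct values.

\begin{lemma}\label{lem:generic}
Almost surely, $X$ is generic, and a given level $u$ is not a critical value of any component. The generic elements of $H$ are dense in $H$ for the norm of $H$.
\end{lemma}

\begin{proof}
Apply the Bulinskaya lemmas on each face, or pair of faces, to
\[
\nabla X_{i|K},\qquad(\nabla X_{i|K},\partial_\ell X_i),\qquad(\nabla X_{i|K},X_i-u),\qquad
\big(\nabla X_{i|K}(t),\nabla X_{j|L}(t'),X_i(t)-X_j(t')\big),
\]
where $\ell\notin\sigma(K)$ and $(i,t)\ne(j,t')$. The densities are locally bounded by $({\bf H}2)$. This proves the first claim.

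Let $(e_n)$ be an orthonormal basis of $H$ and let $(\xi_n)$ be independent standard Gaussian variables. The field $\tilde X=\sum_n2^{-n}\xi_ne_n$ takes values in $H$, and its law charges every ball of $H$. A continuous linear functional on $\cC$ annihilates $\tilde X$ if and only if it annihilates $H$, that is, if and only if it annihilates $X$. So $\tilde X$ satisfies $({\bf H}1)$ and $({\bf H}2)$, and is generic almost surely.
\end{proof}

In particular $X/u\in\cS$ almost surely. Let $\nu$ be the product over $i$ of the numbers of critical points of $X_i$. By \eqref{eq:morse} and Proposition \ref{prop:closed},
\begin{equation}\label{eq:dom}
|\chi(A_u)|\le\nu,\qquad|\Theta(X/u)|\le(1+\nu)\one_{\{X/u\in\cB\}}\qquad\text{a.s.}
\end{equation}

\begin{proposition}\label{prop:upper}
For every closed set $F\subset\cC$ with $0\notin F$,
\[
\limsup_{u\to\infty}u^{-2}\log\E\big\{(1+\nu)\one_{\{X/u\in F\}}\big\}\le-\inf_FI.
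\]
\end{proposition}

\begin{proof}
Fix $0<a<\inf_FI$. The compact convex set $\{I\le a\}$ is disjoint from $F$. So for small $\ep>0$ its closed $\ep$-neighborhood $U$ in $\cC$ is convex and disjoint from $F$. The closure of the complement of $U$ misses $\{I\le a\}$, whence
\begin{equation}\label{eq:U}
\P\{X\notin uU\}\le e^{-(a+o(1))u^2}.
\end{equation}

Write $\nu=\sum_{\mathbf K}\nu_{\mathbf K}$, where $\mathbf K=\prod_iK_i$ ranges over products of faces and $\nu_{\mathbf K}$ counts the zeros in $\mathbf K$ of $Z(\bt)=(\nabla X_{i|K_i}(t_i))_i$. Let $d=\dim\mathbf K$. If $d=0$, then $\nu_{\mathbf K}=1$ and \eqref{eq:U} suffices. Otherwise we use the Kac--Rice formula, in finitely many charts if necessary. The density $p_{Z(\bt)}(0)$ is bounded, by $({\bf H}2)$ and compactness. Given $Z(\bt)=0$, the field $X$ has the law of $X^\bt=X-\E\{X|Z(\bt)\}$. Therefore
\[
\E\{\nu_{\mathbf K}\one_{\{X\notin uU\}}\}\le{\rm const}\cdot\sup_\bt\E\big\{\|X^\bt\|_\cC^d\,\one_{\{X^\bt\notin uU\}}\big\}.
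\]
Now $X^\bt=(X+X')/2$, where $X'=X^\bt-\E\{X|Z(\bt)\}$ has the same law as $X$. By convexity,
\[
\P\{X^\bt\notin uU\}\le2\P\{X\notin uU\},\qquad\E\|X^\bt\|_\cC^m\le\E\|X\|_\cC^m\quad(m\ge1).
\]
For any $q>1$, H\"older's inequality bounds the supremum above by ${\rm const}_q\cdot\P\{X\notin uU\}^{1-1/q}$. Use \eqref{eq:U}, then let $q\to\infty$ and $a\uparrow\inf_FI$.
\end{proof}

\section{Estimation of the error from below}\label{sec:lower}

Let $\cW$ be the set of $h\in H\cap\cE$ such that, for some $i$, $h_i$ has an outward critical point $t_i$ with $h_i(t_i)=1$, and $h_i(t')\ge1$ at some $t'\ne t_i$. Then $\cW\subset\cE\setminus\cS$, and \eqref{eq:Iw} says that $I_w=\inf_\cW I$. This infimum is finite by $({\bf H}2)$.

\begin{lemma}\label{lem:wall}
If $h\in H\cap\cE$ and $h_i$ is unstable, then $h$ is a limit in $H$ of elements of $\cW$ with the same index $i$. Consequently $I_w=\min_{\cE\setminus\cS}I$.
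\end{lemma}

\begin{proof}
Let $h_i$ be unstable at $t_i$, and choose $t_j\in A(h_j)$ for $j\ne i$. If $A(h_i)\ne\{t_i\}$ there is nothing to prove. Otherwise there is a vector $e\ne0$, supported on $\cI=\cI(h_i,t_i)$, with $e^T\nabla^2h_i(t_i)e\ge0$.

Let $K$ be the face with $\sigma(K)=\cI$ and $t_i\in\bar K$. Then $\nabla h_i(t_i)\in\fN_K$. Choose $x_n\in K$ with $x_n\to t_i$. Let $h^n$ be the element of $H$ nearest to $h$ such that $h^n_j(t_j)=h_j(t_j)$ for $j\ne i$ and
\[
h_i^n(x_n)=1,\qquad\nabla h_i^n(x_n)=\nabla h_i(t_i),\qquad\nabla^2h_i^n(x_n)=\nabla^2h_i(t_i)+n^{-1}{\rm Id}.
\]
These prescribed quantities differ by $o(1)$ from those of $h$ at the same points. The corresponding covariance matrices converge to an invertible matrix, so $\|h^n-h\|\to0$. The point $x_n$ is an outward critical point of $h^n_i$. For small $\delta>0$ we have $x_n+\delta e\in K$ and $h_i^n(x_n+\delta e)>1$. Thus $h^n\in\cW$.

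The minimum is attained because $\cE\setminus\cS$ is closed and the sets $\{I\le a\}$ are compact.
\end{proof}

Consider the set
\[
\cG=\{f\in\cS:\ \max f_j>1\text{ for all }j,\ \chi(A(f))\ne1\}.
\]
It is open by Proposition \ref{prop:closed}, and $|\Theta|\ge1$ on it.

\begin{proposition}\label{prop:lower}
The set $\cG\cap H$ is dense in $\cB\cap H$ for the norm of $H$. In particular $\inf_\cG I=\min_\cB I$.
\end{proposition}

\begin{proof}
Let $h\in\cB\cap H$. If $h\in\cS$, then $(1+\ep)h\in\cG$ for small $\ep>0$. By Lemma \ref{lem:wall}, it remains to treat $h\in\cW$. Take $i,t_i,t'$ as in the definition of $\cW$, and $t_j\in A(h_j)$ for $j\ne i$. Let $K$ be the face containing $t_i$.

By $({\bf H}2)$ there is $w\in H$ such that $w_i(t_i)=0$, $\nabla w_i(t_i)$ lies in the relative interior of $\fN_K$, $\nabla^2w_i(t_i)={\rm Id}$, $w_i(t')=1$, and $w_j(t_j)=1$ for $j\ne i$. For all small $\ep>0$, every component of $h+\ep w$ has maximum greater than $1$. Its $i$th component has an outward critical point at $t_i$ with value $1$, nonsingular Hessian along $K$, and nonzero normal derivatives.

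By Lemma \ref{lem:generic}, choose a generic $g\in H$ arbitrarily close to $h+\ep w$ in $H$. By the implicit function theorem, $g_i$ has an outward critical point with a value $c$ close to $1$, and $\max g_j>c$ for every $j$. For small $\eta>0$, it is the only critical point of any component with value in $[c-\eta,c+\eta]$. By \eqref{eq:morse}, the Euler characteristics of $A(g/(c+\eta))$ and $A(g/(c-\eta))$ are $mn$ and $(m\pm1)n$ for some integers $m,n$. They cannot both equal $1$. Hence one of the functions $g/(c\pm\eta)$ belongs to $\cG$, and both are as close to $h$ as we wish.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

A \emph{minimal bad function} is a minimizer of $I$ on $\cB$.

\begin{lemma}\label{lem:stablemin}
If a minimal bad function $h$ belongs to $\cS$, then $h=h^\bt$ for every $\bt\in A(h)$, and $\max h_i=1$ for some $i$. If $\la(\bt)$ has nonnegative entries for every $\bt$, no such $h$ exists.
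\end{lemma}

\begin{proof}
By Proposition \ref{prop:closed}, all elements of $\cE$ near $h$ are bad. So $h$ is a local minimizer of $I$ on $\cE$. For $\bt\in A(h)$, it is then a local, hence global, minimizer on the convex set $\{g\in H:g_j(t_j)\ge1\text{ for all }j\}$. Thus $h=h^\bt$. If all $\max h_i>1$, then $(1-\ep)h\in\cE$ has smaller energy, which is impossible.

Under the last hypothesis, \eqref{eq:ht} shows that $\max h_j=1$ for every $j$. By stability $A(h)$ is a single point, so $h$ is good. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dom} and Proposition \ref{prop:upper}, the upper limit in \eqref{eq:main} is at most $-\min_\cB I$. Since $\E|\Theta(X/u)|\ge\P\{X/u\in\cG\}$, Proposition \ref{prop:lower} and the large deviation lower bound give the same value for the lower limit.

The infima defining $I_w$ and $I_\chi$ are taken over bad functions, so $\min_\cB I\le I_*$. Conversely, let $h$ be a minimal bad function. If $h\notin\cS$, then $I(h)\ge I_w$ by Lemma \ref{lem:wall}. If $h\in\cS$, then $I(h)\ge I_\chi$ by Lemma \ref{lem:stablemin}. Hence $I_*=\min_\cB I$. The last assertion also follows from Lemma \ref{lem:stablemin}.
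\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that every minimal bad function has a neighborhood $U$ such that $\Theta\ge0$ on $U\cap\cS$. Then $D(u)>0$ for large $u$, and \eqref{eq:signed} holds.
\end{lemma}

\begin{proof}
Remove these open neighborhoods from $\cB$. The remaining set $F$ is closed and contains no minimal bad function, so $\inf_FI>I_*$ by compactness. The negative part satisfies $\Theta^-(X/u)\le(1+\nu)\one_{\{X/u\in F\}}$. Now write $D(u)=\E|\Theta(X/u)|-2\E\{\Theta^-(X/u)\}$ and apply \eqref{eq:main} and Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
If all $T_i$ are intervals, then $\Theta\ge0$ everywhere on $\cS$ and Lemma \ref{lem:sign} applies. Assume $({\bf C})$, and let $h$ be a minimal bad function. We verify the hypothesis of Lemma \ref{lem:sign}.

\medskip\noindent{\bf Step 1: some component of $h$ is unstable.} Otherwise, by Lemma \ref{lem:stablemin}, $h=h^\bt$ for $\bt\in A(h)$, and $\max h_i=1$ for some $i$. Then $h\in\Delta(i,K,\bt)$, where $K$ is the face containing $t_i$. This set is contained in the one on which $h^\bt$ minimizes $I$. So $h\in\cR$, contrary to $({\bf C})$.

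\medskip\noindent{\bf Step 2: an unstable component has maximum $1$.} Let $h_i$ be unstable at $t_i$, and choose $t_j\in A(h_j)$ for $j\ne i$. Let $\cI=\cI(h_i,t_i)$, and let $K$ be the face with $\sigma(K)=\cI$ and $t_i\in\bar K$. Then $h\in\Delta=\Delta(i,K,\bt)$. By $({\bf C})$, the least-energy element $g$ of $\Delta$ differs from $h$. Hence $I(g)<I(h)$ and
\begin{equation}\label{eq:descent}
\langle h,g-h\rangle<0.
\end{equation}
For $0<\theta\le1$, the function $h^{(\theta)}=h+\theta(g-h)$ lies in $\Delta\subset\cE$ and has energy less than $I_*$. It is therefore good. Since $t_i$ is an outward critical point of $h_i^{(\theta)}$ at level $1$, stability gives $h_i^{(\theta)}\le1$. Letting $\theta\to0$, we obtain $h_i\le1$.

\medskip\noindent{\bf Step 3: an unstable component satisfies the hypothesis of Lemma \ref{lem:top}(c).} Keep the notation of Step 2. Call a linear functional $\phi$ on $H$ a \emph{contact} if it has one of the following two forms:
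\begin{itemize}
\item $\phi(w)=w_i(t')$, where $t'\in A(h_i)\setminus\{t_i\}$ (a point contact);
\item $\phi(w)=e^T\nabla^2w_i(t_i)e$, where $e\ne0$ is supported on $\cI$ and $e^T\nabla^2h_i(t_i)e\ge0$ (a Hessian contact).
\end{itemize}
If $\phi$ is a contact, then every $f\in\Delta$ with $\phi(f)=\phi(h)$ is bad, so that $I(f)\ge I(h)$. Let
\[
W=\{w\in H:\ \nabla w_i(t_i)=0,\ w_j(t_j)=0\text{ for all }j\}.
\]
Taking $f=h\pm\theta w$ shows that $\langle h,w\rangle=0$ for all $w\in W\cap\ker\phi$.

By $({\bf H}2)$, $\phi$ does not vanish identically on $W$. Choose $w\in W$ with $\phi(w)=\phi(h-g)$. Taking $f=h+\theta(g-h+w)$ with $\theta\downarrow0$ gives $\langle h,g-h+w\rangle\ge0$. By \eqref{eq:descent}, $\langle h,w\rangle>0$. It follows that, on $W$, every contact is a nonzero multiple of the single functional $\langle h,\cdot\rangle$.

On the other hand, by $({\bf H}2)$, a Hessian contact is not proportional on $W$ to any point contact, nor to a Hessian contact with a different direction. There are two cases.

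If $A(h_i)=\{t_i\}$, the vectors $e$ defining Hessian contacts lie on one line. So $\nabla^2_\cI h_i(t_i)$ has at most one nonnegative eigenvalue.

If $A(h_i)$ has more than one point, then by Step 2 each of its points is a maximizer, at which $h_i$ is unstable and has a point contact. The argument above applies at each of them and excludes Hessian contacts. All the reduced Hessians are thus negative definite, and the points are strict local maxima. By compactness $A(h_i)$ is finite.

\medskip\noindent{\bf Step 4: the sign of $\Theta$.} Let $m$ be the product of $\chi(A(h_j))$ over the stable components of $h$. By Step 3 and Lemma \ref{lem:top}, every $f\in\cS\cap\cE$ near $h$ satisfies $\chi(A(f))=m\,n(f)$ with an integer $n(f)\ge1$. The good functions $h^{(\theta)}$ converge to $h$, so $m=1$. Hence $\Theta\ge0$ near $h$, and \eqref{eq:signed} follows.

\medskip
It remains to check $({\bf C})$ in the stated cases. Let the components have unit variance and covariances $C_j$, and suppose first that they are independent, which includes $p=1$. The least-energy element of $\Delta(i,K,\bt)$ is then $(C_j(t_j,\cdot))_j$, because each $C_j(t_j,\cdot)$ has vanishing gradient at $t_j$. This function is good: by $({\bf H}2)$, $C_j(t_j,t')<1$ for $t'\ne t_j$, and the Hessian at $t_j$ is $-\Cov(\nabla X_j(t_j))\prec0$. As $\bt$ varies, these functions form a compact subset of the open set $\cC\setminus\cB$, and this open set does not depend on the law of $X$.

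In general, an element of $\cR$ has the form $\E\{X|V=v\}$ with $V=((X_j(t_j))_j,\nabla X_i(t_i))$. Here $v$ minimizes the quadratic form of $\Cov(V)^{-1}$ over one of finitely many fixed closed convex sets. This minimizer is continuous in $\Cov(V)$. For small cross-covariances, $\cR$ therefore lies in an arbitrarily small $\cC$-neighborhood of the compact set above, and $\cR\cap\cB=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:dominating}
Under the hypotheses of Theorem \ref{thm:criterion}, let $\bt\in\cM$ and $h=h^\bt$. Then $A(h)=\{\bt\}$. If $e\ne0$ is supported on $\cI(h_i,t_i)$ and $t_i+\delta e\in T_i$ for small $\delta>0$, then $e^T\nabla^2h_i(t_i)e<0$.
\end{lemma}

\begin{proof}
Suppose that $t'\in A(h_i)\setminus\{t_i\}$, and let $\bt'$ be $\bt$ with $t_i$ replaced by $t'$. Then $h=h^{\bt'}$ lies in the span of $k_{i,t'}$ and the $k_{j,t_j}$, $j\ne i$. This contradicts \eqref{eq:ht}, $\la_i(\bt)>0$ and $({\bf H}2)$.

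Suppose next that $e^T\nabla^2h_i(t_i)e\ge0$. Choose $w,v\in H$ with
\[
w_j(t_j)=0\ \text{ for all }j,\qquad\langle\nabla w_i(t_i),e\rangle=1,\qquad v_i(t_i)=1,\qquad v_j(t_j)=0\ \text{ for }j\ne i.
\]
Fix $M>1$ and put $f=h+\ep w-(M-1)\ep^2v$. Then $f_j(t_j)=1$ for $j\ne i$, and $f_i(t_i+M\ep e)\ge1+\ep^2+o(\ep^2)$. So $f\in\cE$ for small $\ep>0$. But by \eqref{eq:ht},
\[
I(f)=I_0+\ep^2\big(\tfrac12\|w\|^2-(M-1)\la_i(\bt)\big)+o(\ep^2),
\]
which is less than $I_0$ if $M$ is large and $\ep$ is small. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:dominating}, a dominating function is good exactly when its reduced Hessians are negative definite. So (i) and (ii) are equivalent by Theorem \ref{thm:main}. If at most one coordinate with index in $\cI$ is an endpoint, then for each $e\ne0$ supported on $\cI$, the lemma applies to $e$ or to $-e$. In that case the reduced Hessian is automatically negative definite.

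We shall use the following observation. Suppose that $({\bf H}3^*)$ fails, but that each reduced Hessian in it has at most one nonnegative eigenvalue. Then $I_*=I_0$, so the minimal bad functions are dominating. Lemmas \ref{lem:top}(c) and \ref{lem:sign} give
\begin{equation}\label{eq:fail}
D(u)=\exp\{-(I_0+o(1))u^2\}.
\end{equation}
If all $N_i\le2$, the eigenvalue condition always holds, because the reduced Hessians have negative diagonal entries by Lemma \ref{lem:dominating}. This proves the last assertion.

The restriction of $X$ to $\mathbf F=\prod_iF_i$ satisfies $({\bf H}1)$ and $({\bf H}2)$. If $\mathbf F\cap\cM=\emptyset$, its leading exponent exceeds $I_0$, and so does its error exponent. Otherwise its leading exponent is $I_0$, and its dominating functions are the restrictions of the $h^\bt$ with $\bt\in\mathbf F\cap\cM$. Their reduced Hessians are principal submatrices of the original ones. Hence (i) implies (iii).

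Suppose that (i) fails. Among the products $\mathbf F$ that meet $\cM$ and on which $({\bf H}3^*)$ fails, choose one that is minimal under inclusion. Consider $\bt\in\mathbf F\cap\cM$ and a reduced Hessian of the restricted field that is not negative definite, say in component $i$. At least two of its coordinates are endpoints. Freezing one of them gives a smaller closed face of positive dimension that contains $t_i$. By minimality, the matrix becomes negative definite when the corresponding row and column are deleted. It therefore has at most one nonnegative eigenvalue. Thus \eqref{eq:fail} holds for the restriction to $\mathbf F$, and (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:biv} and \ref{cor:scalar}]
In the bivariate case, both entries of $\la(t,s)$ equal $1/(1+r(t,s))>0$, and this is also the value of $I(h^{(t,s)})$. So $I_*=I_w$, $I_0=1/(1+R)$ and $\cM=\{r=R\}$. For $(t,s)\in\cM$, the first component of $h^{(t,s)}$ is
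\[
\big(\E\{X(t)X(\cdot)\}+r(\cdot,s)\big)/(1+R).
\]
At $t$, its gradient is $\nabla_tr/(1+R)$ and its Hessian is $(\nabla^2_tr-\Cov(\nabla X(t)))/(1+R)$. The second component is similar. Hence $({\bf H}3^*)$ is \eqref{eq:biv}, and Corollary \ref{cor:biv} follows from the three theorems.

For $p=1$ we have $\la(t)=1/\Var(X(t))>0$, so $I_*=I_w$. On a manifold $\fN(t)=\{0\}$. Solving the quadratic program in \eqref{eq:Iw} by regression of $X(t')$ on $(X(t),\nabla X(t))$ gives \eqref{eq:KTT}. With unit variance, $X(t)$ and $\nabla X(t)$ are independent, and \eqref{eq:KTT} becomes $1+\sigma_c^{-2}$. Theorem \ref{thm:signed} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section, $W_1,W_2,W_3$ are independent centered Gaussian fields with covariance $e^{-|x-y|^2/2}$. Their spectral density is positive, so their jets at distinct points are jointly nondegenerate. In each example $X_i$ has unit variance. It is a nonvanishing smooth multiple of $W_i$ plus a smooth term independent of $W_i,\ldots,W_3$. Hence $({\bf H}1)$ and $({\bf H}2)$ hold.

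\subsection{Example with correlation attaining the maximum at a corner}

Let $T=S=[0,1]^2$ and $c\ge0$, and let $\xi$ be a standard Gaussian variable independent of the $W_i$. With $a(y)=\frac56e^{-y_1-y_2}$, put
\[
X_1(x)=\frac{W_1(x)+c\,\xi\,x_1x_2}{\sqrt{1+c^2x_1^2x_2^2}},\qquad
X_2(y)=a(y)\,\frac{3W_1(0)-4\xi}5+\sqrt{1-a(y)^2}\,W_2(y).
\]
The cross-correlation
\[
r(x,y)=a(y)\,\frac{3e^{-|x|^2/2}-4cx_1x_2}{5\sqrt{1+c^2x_1^2x_2^2}}
\]
attains its maximum $R=1/2$ only at $x=y=0$. At that point $\nabla_xr=0$, $\nabla_yr=-(\frac12,\frac12)^T$, $\Cov(\nabla X_1(0))={\rm Id}$, and
\[
\nabla_x^2r=-\begin{pmatrix}1/2&2c/3\\2c/3&1/2\end{pmatrix}.
\]
So hypothesis $({\bf H}3)$ of \cite{CX} holds if and only if $c\le3/4$, whereas \eqref{eq:biv} holds if and only if $c<9/4$. For $c\ge9/4$, Theorem \ref{thm:criterion} gives $D(u)=\exp\{-(2/3+o(1))u^2\}$. Thus \eqref{eq:CX} is false if $({\bf H}3)$ is simply dropped.

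\subsection{Example with correlation attaining the maximum on the diagonal}

Let $T=S$ be any rectangle in $\R^N$, let $0<R<1$, and put $X_1=W_1$ and $X_2=RW_1+\sqrt{1-R^2}\,W_2$. We show that $\alpha_*=1/4$ for all $R$ and $N$, and that
\begin{equation}\label{eq:BF}
D(u)=\exp\Big\{-\Big(\frac1{1+R}+\frac14+o(1)\Big)u^2\Big\}.
\end{equation}

Let $\|\cdot\|_0$ be the Cameron--Martin norm of $W_1$, and let $c_t(x)=e^{-|x-t|^2/2}$. The law is symmetric in the two components, and
\[
\|h\|^2=\|h_1\|_0^2+\frac{\|h_2-Rh_1\|_0^2}{1-R^2}.
\]
Let $h\in H\cap\cE$, and let $t$ be an outward critical point of $h_1$ at level $1$. Write $h_1=c_t+v$ and $y=\sqrt2\|v\|_0$. Then $v(t)=0$, $\nabla v(t)\in\fN(t)$ and $\|h_1\|_0^2=1+y^2/2$. For $x\ne t$ and $q=|x-t|^2$, regression on the value and gradient at $t$ gives
\[
v(x)\le e^{-q/2}\langle x-t,\nabla v(t)\rangle+\|v\|_0\sqrt{1-(1+q)e^{-q}}.
\]
The first term is nonpositive. Comparing power series gives $e^q-1-q<2(e^{q/2}-1)^2$. Hence
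\begin{equation}\label{eq:BF2}
h_1(x)\le e^{-q/2}+y(1-e^{-q/2}),\qquad\text{with strict inequality if }y>0.
\end{equation}

Suppose that $h_1$ is unstable. By \eqref{eq:BF2}, every element of $\cW$ with index $1$ has first component of squared norm at least $3/2$. Lemma \ref{lem:wall} then gives $y\ge1$, and \eqref{eq:BF2} gives $\max h_1\le y$. Since $\max h_2\ge1$, we get $\|h_2-Rh_1\|_0\ge(1-Ry)_+$, and
\[
2I(h)\ge1+\frac{y^2}2+\frac{(1-Ry)_+^2}{1-R^2}.
\]
For $y\ge1$ the derivative of the right side is at least $1-2R/(1+R)>0$. Its value at $y=1$ is $\frac12+\frac2{1+R}$. This value is attained by
\[
h_1(x)=c_t(x)\big(1+\tfrac12\langle x-t,e\rangle^2\big),\qquad h_2=Rh_1+(1-R)c_t,
\]
where $t$ is an interior point and $e$ is a unit vector. Here $h_1$ is unstable at $t$. Therefore $\alpha_*=1/4$.

To check $({\bf C})$, let $h$ be a minimal bad function. By Lemma \ref{lem:stablemin} and symmetry, we may assume that $h_1$ is unstable at some $t$. Equality above forces $y=1$ and $\|h_2-Rh_1\|_0=1-R$. Then \eqref{eq:BF2} gives $A(h)=\{(t,t)\}$. Any set $\Delta(i,K,\bt)$ containing $h$ thus has $\bt=(t,t)$. It also contains $(c_t,c_t)$, whose energy is $1/(1+R)<I_*$. Hence $h\notin\cR$, and Theorem \ref{thm:signed} gives \eqref{eq:BF}.

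\subsection{Examples with three components}\label{sec:three}

Let $T_1=T_2=T_3=[-2,2]^2$ and $z=(1,0)$. Let $b$ be a smooth even function with $0<b\le1/2$, equal to $1/2$ only at $\pm z$. Put
\[
X_1=W_1,\qquad X_2=bW_1+\sqrt{1-b^2}\,W_2,\qquad\eta_\pm=\frac{X_1(\pm z)+X_2(\pm z)}{\sqrt3}.
\]
The variables $\eta_\pm$ are standard Gaussian with correlation $e^{-2}$.

Fix any integers $\kappa_+$ and $\kappa_-$. Choose smooth functions $0\le a_\pm<1$ with disjoint supports in the interior of $T_3$, such that $\sqrt3/2$ is a regular value of both, and $\{a_\pm\ge\sqrt3/2\}$ is nonempty with Euler characteristic $\kappa_\pm$. Unions of discs with holes will do. Put
\[
X_3=a_+\eta_++a_-\eta_-+\sqrt{1-a_+^2-a_-^2}\,W_3.
\]
We claim that for some $\alpha>0$,
\begin{equation}\label{eq:three}
\E\{\chi(A_u)\}=\Big(\frac{\kappa_++\kappa_-}2+O(e^{-\alpha u^2})\Big)P(u).
\end{equation}

Let $\cE'=\{f:\max f_1\ge1,\ \max f_2\ge1\}$, which contains $\cE$. The cross-correlation of $X_1$ and $X_2$ attains its maximum $1/2$ only at $\pm(z,z)$. So the minimizers of $I$ on $\cE'$ are $h^\pm=\frac2{\sqrt3}\E\{\eta_\pm X\}$, with energy $2/3$. By Lemma \ref{lem:dominating} applied to $(X_1,X_2)$, their first two components are stable and have one-point excursion sets. Their third components are $\frac2{\sqrt3}(a_\pm+e^{-2}a_\mp)$. These are stable, have maximum greater than $1$, and have excursion sets $\{a_\pm\ge\sqrt3/2\}$. In particular $I_0=2/3$.

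Let $L(f)=f_1(z)+f_2(z)-f_1(-z)-f_2(-z)$, so that $\pm L(h^\pm)>0$. By Lemma \ref{lem:top}, $h^\pm$ has an open neighborhood $U_\pm\subset\{\pm L>0\}$ such that every $f\in U_\pm\cap\cE'$ lies in $\cE$ and satisfies $\chi(A(f))=\kappa_\pm$. The law of $(X_1,X_2)$ is invariant under $x\mapsto-x$. Hence
\[
\P\{X/u\in\cE',\ L(X)>0\}=\P\{X/u\in\cE',\ L(X)<0\}=\tfrac12\P\{X/u\in\cE'\}.
\]
On the closed set $\cE'\setminus(U_+\cup U_-)$, the infimum of $I$ exceeds $2/3$. By \eqref{eq:dom} and Proposition \ref{prop:upper}, this set contributes a super-exponentially small amount to each of $\P\{X/u\in\cE'\}$, $P(u)$ and $\E\{\chi(A_u)\}$. This proves \eqref{eq:three}.

So, with three unit-variance components and equal thresholds, $\E\{\chi(A_u)\}/P(u)$ can converge to any integer or half-integer, and no boundary effect is involved. The choice $\kappa_+=0$, $\kappa_-=2$ is of separate interest. Both dominating functions are then bad, so that $I_*=I_0$, and yet $D(u)$ is super-exponentially small by \eqref{eq:three}. The absolute value in \eqref{eq:main} therefore cannot be moved outside the expectation without a further hypothesis such as $({\bf C})$.

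\end{document}
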